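\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\su}{s}
\DeclareMathOperator{\cs}{cs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\xist}{\xi_{\mathrm{st}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem~\ref{thm:additive}}
\newtheorem*{thmB}{Theorem~\ref{thm:main}}
\newtheorem*{thmC}{Theorem~\ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Unknotted contact surgery numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a $3$-manifold is integer surgery on a link with $n$ components. We show that each of its contact structures, tight or overtwisted, arises from the standard contact sphere by contact $(\pm1)$-surgery along at most $n+3$ Legendrian unknots. The previous bound was $3n+9$, and $n+3$ is optimal for every $n$.

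If the components may be knotted but only one coefficient may be $+1$, we lower the known bound from $n+4$ to $n+3$, which is again optimal for every $n$. We also treat rational surgeries, and we prove that the components of any contact surgery diagram can be unknotted at the cost of two extra components.
\end{abstract}

\maketitle

\section{Introduction}

Every closed oriented $3$-manifold $M$ is surgery on a link in $S^3$, and Lickorish's proof of this fact produces a link of unknots. Following Auckly~\cite{Au97}, the least number of components of a surgery link for $M$ is called the \textbf{surgery number} $\su(M)$. A subscript $\Z$ restricts to integer coefficients and a subscript $U$ to unknotted components. Unknots suffice in contact geometry as well.

\begin{thm}[Ding--Geiges~\cite{DG04}, Avdek~\cite{Av13}]\label{thm:DG}
Every contact $3$-manifold is the result of contact $(\pm1)$-surgery along a link of Legendrian unknots in $(S^3,\xist)$.
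\end{thm}

The aim of this paper is to find out how many unknots are needed. The relevant invariants were introduced by Etnyre, Kegel and Onaran~\cite{EKO}.

\begin{defi}
The \textbf{contact surgery number} $\cs(M,\xi)$ is the least number of components of a Legendrian link in $(S^3,\xist)$ on which some contact surgery with non-zero rational coefficients gives $(M,\xi)$. Subscripts, which may be combined, restrict the diagrams as follows.
\begin{itemize}
\item $\Z$, $1/\Z$, $\pm1$: the contact coefficients are integers, reciprocals of integers, or $\pm1$.
\item $U$: every component is smoothly unknotted.
\item $L$: at most one contact coefficient is $+1$ and the others are negative.
\end{itemize}
\end{defi}

The main theorem of~\cite{EKO}, Theorem~6.9 there, gives
\begin{equation}\label{eq:EKO}
\cs_{\pm1}\leq\su_\Z+3,\qquad \cs_{L,\pm1}\leq\su_\Z+4,\qquad \cs\leq\su+3.
\end{equation}
It also lists the bounds $\cs_U\leq\su_U+3$ and $\cs_{U,\Z},\cs_{U,1/\Z}\leq\su_\Z+3$. The argument for these starts from a smooth diagram that already consists of unknots, so it yields the last two with $\su_{U,\Z}$ in place of $\su_\Z$. The known cost of unknotting the components is a factor of three. This is due to Guo and Yu~\cite{GY} for smooth diagrams and is \cite[Theorem~5.1]{EKO} for contact diagrams. For the diagrams of Theorem~\ref{thm:DG} one thus gets $\cs_{U,\pm1}\leq3\su_\Z+9$.

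Since then, contact surgery numbers have been studied on further manifolds~\cite{CK,KY,DY}, and Kegel, Nonino and Yadav~\cite{KNY} have bounded the contact surgery distance between two contact manifolds by the smooth distance plus five.

\subsection{Inequalities}
We first replace the factor of three by an additive constant.

\begin{thmA}
For every contact manifold $(M,\xi)$ and $*\in\{\emptyset,\Z,1/\Z,\pm1\}$,
\[\cs_{U,*}(M,\xi)\leq\cs_*(M,\xi)+2.\]
\end{thmA}

Our main result says that in~\eqref{eq:EKO} unknotting costs nothing. It also lowers the middle bound.

\begin{thmB}
Every contact manifold $(M,\xi)$ satisfies
\begin{align*}
\cs_{U,\pm1}(M,\xi)&\leq\su_\Z(M)+3, & \cs_{L,\pm1}(M,\xi)&\leq\su_\Z(M)+3,\\
\cs_{U,L,\pm1}(M,\xi)&\leq\su_\Z(M)+4, & \cs_{U}(M,\xi)&\leq\su(M)+3.
\end{align*}
\end{thmB}

This strengthens each of the six inequalities of \cite[Theorem~6.9]{EKO}.

As in~\cite{EKO}, the proof begins with a $(+1)$-surgery that makes $(M,\xi)$ overtwisted. If $\xi$ is tight, the dual knot is non-loose, and so no $h$-principle controls its position in a surgery diagram. We get around this by writing the dual knot as a band sum of a \emph{loose} two-component link. The band cannot be controlled. However, we arrange that one of the two components becomes a small meridian of another surgery curve. Then the band affects only the way the components are linked, and not their knot types.

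\subsection{Computations of contact surgery numbers}
The first two bounds are attained for every value of the surgery number. Let $\xi_k$ be the overtwisted contact structure on $S^3$ with $d_3=k$. Put $M_n=\#_nS^1\times S^2$, so that $\su_\Z(M_n)=n$, and write $\xist$ for its tight contact structure.

\begin{thmC}
For every $n\geq0$ there is a set $\mathcal E_n\subset\Z$ of density zero such that for all $k\notin\mathcal E_n$
\begin{align*}
\cs_{U,\pm1}(M_n,\xist\#\xi_k)&=n+3\quad\text{if }k<0,\\
\cs_{L,\pm1}(M_n,\xist\#\xi_k)&=n+3\quad\text{if }k\not\equiv n\pmod 2.
\end{align*}
\end{thmC}

Question~1.3 of~\cite{EKO} asks whether $\cs-\su$ can equal $3$. For these two restricted versions the answer is therefore yes. We do not know whether the other two constants in Theorem~\ref{thm:main} are optimal. Each exceeds the optimal one by at most $1$, by Theorem~\ref{thm:sharp} and because $\cs(S^3,\xi_0)=2$~\cite{EKO}.

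\begin{ques}
Is there a contact manifold with $\cs_{U,L,\pm1}=\su_\Z+4$, or one with $\cs_U=\su+3$?
\end{ques}

\section*{Conventions}
Contact manifolds are closed, connected, oriented and $3$-dimensional, and contact structures are positive and cooriented. We normalize $d_3(S^3,\xist)=0$, so that $d_3$ is additive. Stabilizations are denoted by $S_\pm$. A link is \textbf{loose} if its complement is overtwisted. A push-off is taken in the Reeb direction.

A contact $(\pm1)$-surgery is cancelled by a $(\mp1)$-surgery on the dual knot, which is Legendrian isotopic to a push-off of the surgery curve~\cite{DG04,DG09}. We use two general position facts freely. Legendrian graphs can be made disjoint by a small Legendrian isotopy. A standard neighborhood of a Legendrian knot can be shrunk into any neighborhood of the knot by a contact isotopy that fixes the knot and is supported nearby.

\section{Band sums and contact Kirby moves}

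Let $\gamma$ be a Legendrian arc joining two components $u$ and $m$ of a Legendrian link. We assume that it meets the link only in its endpoints and is not tangent to it there. In suitable coordinates near $\gamma$, its front is a horizontal segment from a right cusp to a left cusp. Replacing the two cusps by two strands parallel to $\gamma$ gives the \textbf{band sum} $u\#_\gamma m$, the ambient $0$-surgery of~\cite{DR}. The inverse operation is called a \textbf{pinch}.

The band sum can be formed in any neighborhood of $\gamma$, and up to Legendrian isotopy it depends only on the Legendrian graph $u\cup\gamma\cup m$. Smoothly it is a band sum along a band with core $\gamma$. Raising or lowering the twisting number of $\gamma$ by one adds a full twist of one or the other sign to this band.

A \textbf{standard unknot} is a Legendrian knot with $\tb=-1$ bounding a disk that has a tight neighborhood. It is the unit for the Legendrian connected sum~\cite{EH}, which we use in the following form.

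\begin{lem}\label{lem:unit}
Let $m$ be a standard unknot whose disk $\Delta$ meets $u\cup\gamma$ only in the endpoint of $\gamma$. Then $u\#_\gamma m$ is Legendrian isotopic to $u$, by an isotopy supported near $\gamma\cup\Delta$.\qed
\end{lem}

Now let $J$ be a surgery curve with contact coefficient $-1$, and let $b$ be a Legendrian arc from another surgery curve $K$ to $J$. On the convex boundary of a thin standard neighborhood of $J$, take a Legendrian curve $J^\circ$ of the surgery slope that passes through $b$ and meets the dividing set twice. After the surgery $J^\circ$ is a standard unknot. By Lemma~\ref{lem:unit} we may replace $K$ by $K\#_bJ^\circ$, keeping its contact coefficient. This is a \textbf{contact handle slide}, compare~\cite{DG09}.

Near $b$ we always use the same local model. So if $J$ is erased, the new knot is the smooth band sum of $K$ and $J$ along a band that is determined by a neighborhood of $b$. The slide takes place arbitrarily close to $b\cup J$. Hence other surgery curves only have to be perturbed off $b$.

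The next lemma is the tool for handling non-loose knots.

\begin{lem}[Splitting Lemma]\label{lem:split}
Let $\kappa$ be the oriented zero section of the $1$-jet space of $S^1$. This space contains a Legendrian link $u\cup m$ and a Legendrian arc $\gamma$ with the following properties.
\begin{enumerate}
\item The link $u\cup m$ lies in a standard neighborhood of a positive stabilization of $\kappa$.
\item The band sum $u\#_\gamma m$ is Legendrian isotopic to $\kappa$.
\item Suitably oriented, $m$ is Legendrian isotopic to $S_+^2(\kappa)$. After contact $(+1)$-surgery along $m$, the knot $u$ is smoothly isotopic to the dual knot.
\end{enumerate}
\end{lem}

\begin{proof}
Draw $\tilde\kappa=S_+(\kappa)$ with horizontal cusps, so that the height of the front is strictly monotone along an arc containing the zigzag. Horizontal translates of this arc are pairwise disjoint. Translate $\tilde\kappa$ slightly, horizontally near the zigzag and vertically elsewhere. This gives a nearby copy $\beta$ of $\tilde\kappa$ whose front is disjoint from that of $\tilde\kappa$. Let $\beta'$ be a much closer push-off of $\beta$, and let $\Sigma$ be the thin annulus between $\beta$ and $\beta'$. Orient all these knots like $\kappa$.

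Away from the zigzags, join $\tilde\kappa$ to $\beta'$ by a Legendrian arc $b$ whose interior misses $\Sigma$, so that the band sum respects the orientations. Put
\[u=\tilde\kappa\#_b\beta',\qquad m=S_+(\beta).\]
Everything can be chosen inside a standard neighborhood of $\tilde\kappa$, which gives~(1).

The nested zigzags of $\tilde\kappa$ and $\beta$ can be pulled apart horizontally without creating crossings. So the zigzag of $\tilde\kappa$ can be removed in the complement of $b\cup\Sigma$. The result $\kappa'$ is the $1$-jet of a function, and hence is Legendrian isotopic to $\kappa$. Therefore $u\cup m$ is Legendrian isotopic to
\begin{equation}\label{eq:link}
S_+(\kappa'\#_b\beta')\cup S_+(\beta).
\end{equation}

Pinch $\beta\cup\beta'$ at one place, away from $b$ and the zigzags. This gives a standard unknot $O$, whose disk is $\Sigma$ cut open. By Lemma~\ref{lem:unit}, $\kappa'\#_bO$ is Legendrian isotopic to $\kappa$. At the pinch a right cusp of $O$ faces a left cusp. Move these cusps past each other, one above the other, so that four horizontal strands appear, and pinch the middle two. This restores the two strands of $\beta'$ and $\beta$, without crossings and with one new zigzag on each. The two zigzags both go up or both go down, according to which cusp was placed on top. For one of the two choices we obtain the link~\eqref{eq:link}. A pinch is undone by a band sum, so (2) follows.

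The first claim of (3) is clear. The annulus $\Sigma$ induces on $m$ the contact framing of $\beta$, which is the surgery framing. So after the surgery $\beta'$ bounds a disk with interior disjoint from $\tilde\kappa\cup b$, and $u$ is smoothly isotopic to $\tilde\kappa$. The knot $\tilde\kappa$ is parallel to $m$ with the contact framing of $\kappa$, and this exceeds the surgery framing by one. Hence $\tilde\kappa$ is isotopic to a longitude of the new solid torus.
\end{proof}

\section{Loose links and homotopical invariants}

We need two classification results.

\begin{thm}[Eliashberg~\cite{El89}, see also {\cite[Theorem~1.2]{BEM}}]\label{thm:El}
Let $\zeta$ and $\zeta'$ be contact structures on $Y$ that agree near a possibly empty link $\Lambda$. Suppose that they are homotopic as plane fields relative to a neighborhood of $\Lambda$, and that both are overtwisted on $Y\setminus\Lambda$. Then there is a contactomorphism $(Y,\zeta)\to(Y,\zeta')$ that is the identity near $\Lambda$.
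\end{thm}

\begin{thm}[Etnyre~\cite{Et13}, Chatterjee~\cite{Ch}]\label{thm:loose}
Two smoothly isotopic, oriented, loose Legendrian links in $(S^3,\xi_k)$ whose corresponding components have the same $\tb$ and $\rot$ are related by a contactomorphism.
\end{thm}

A band sum with the boundary of a disjoint overtwisted disk raises the twisting of a Legendrian knot or arc by one and preserves its smooth isotopy class. So in a connected overtwisted open set, a knot has Legendrian realizations with any contact framing. Likewise, a link in $(S^3,\xi_k)$ has loose realizations with any classical invariants such that $\tb+\rot$ is odd on each component~\cite{DG09,Et13}.

The following lemma is known, see~\cite{BO} or the proof of \cite[Theorem~3.3]{EKO}.

\begin{lem}\label{lem:tension}
Let $x$ be a Legendrian knot that is stabilized with both signs, and let $\kappa$ be a push-off of $x$. After contact $(+1)$-surgery along $x$, the knot $S_+(\kappa)$ is loose.
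\end{lem}

\begin{proof}
Identify $\kappa$ with the dual knot, and measure slopes with the contact framing of $x$. Between standard neighborhoods of $S_+(\kappa)$ and $\kappa$ lies a basic slice with slopes $\infty$ and $0$. A destabilization of $x$ gives an adjacent basic slice with slopes $0$ and $1$, and we may choose its sign. The slopes $\infty$ and $1$ are neighbors in the Farey graph. So the union of the two slices is overtwisted if their signs differ \cite[Section~4]{Ho}.
\end{proof}

Next we change the way a knot links the rest of a loose link, while fixing its position relative to a further link $\Gamma$. No looseness is required of $\Gamma$.

\begin{lem}\label{lem:finger}
Let $R$, $u$ and $\Gamma$ be disjoint Legendrian links in a contact manifold $Y$, where $u$ is a knot and $R\cup u$ is loose. Let $v\subset Y\setminus R$ be a smooth knot that is isotopic to $u$ in $Y$. Then $u$ is Legendrian isotopic in $Y\setminus\Gamma$ to a knot $u'$ such that $R\cup u'$ is a loose link and $u'$ is smoothly isotopic to $v$ in $Y\setminus R$.
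\end{lem}

\begin{proof}
A generic smooth isotopy from $u$ to $v$ crosses $R$ finitely often. By induction we may assume that it does so once. Then $v$ is a smooth band sum of $u$ with a small meridian $o$ of $R$, along a band whose interior misses the meridional disk $\Delta$. Choose disjoint overtwisted disks $D$ and $D'$ in $Y\setminus(R\cup u)$. We may take $o$ to be a standard unknot, with $\Delta$ disjoint from $u\cup\Gamma\cup D\cup D'$. We may also slide the band off $D\cup D'$.

Approximate the core of the band by a Legendrian arc $\gamma$, with ends chosen so that the Legendrian band induces the same orientation on $o$ as the given band. The two bands then differ by full twists. Remove these by stabilizing $\gamma$, or by summing it with boundaries of parallel copies of $D'$. Finally perturb $\gamma$ off $\Gamma$ and put $u'=u\#_\gamma o$. This knot has the required smooth type and misses $D$. By Lemma~\ref{lem:unit} it is Legendrian isotopic to $u$ in $Y\setminus\Gamma$.
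\end{proof}

Lastly we recall the surgery formulas of~\cite{DGS04,LOSS}. They are usually stated for $\zeta=\xist$. Their proofs are homotopy theoretic and apply to every $\zeta$, compare~\cite{Co}.

\begin{lem}\label{lem:formulas}
Perform contact $(\pm1)$-surgery on an oriented $N$-component link in $(S^3,\zeta)$. Let $Q$ be the linking matrix, $\mathbf r$ the vector of rotation numbers and $q$ the number of coefficients $+1$.
\begin{enumerate}
\item The Euler class of the result is torsion if and only if $Q\mathbf b=\mathbf r$ has a rational solution. In that case
\[d_3=d_3(\zeta)+\tfrac14\big(\mathbf b\cdot\mathbf r-3\sigma(Q)-2N\big)+q.\]
\item Suppose $\det Q=\pm1$. For a Legendrian knot in the exterior with vector of linking numbers $\mathbf l$, the surgery lowers $\tb$ by $\mathbf l\cdot Q^{-1}\mathbf l$ and $\rot$ by $\mathbf r\cdot Q^{-1}\mathbf l$.
\end{enumerate}
\end{lem}

\section{Inequalities between contact surgery numbers}

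Guo and Yu unknot each component by sliding it over its own auxiliary unknot. We show that a single auxiliary unknot serves all components.

\begin{defi}
Let $K=K_1\cup\dots\cup K_n$ be a Legendrian link in $(S^3,\xist)$. An \textbf{unknotter} for $K$ is a Legendrian unknot $J\subset S^3\setminus K$ with disjoint Legendrian arcs $b_i$ from $K_i$ to $J$, such that the handle slide along $b_i$ turns $K_i$ into an unknot.
\end{defi}

The $n$ slides can be performed one after the other. The property of being an unknotter depends only on the smooth isotopy class of $J$ in $S^3\setminus K$ relative to a neighborhood of the arcs $b_i$.

\begin{lem}\label{lem:unknotter}
Every Legendrian link $K$ in $(S^3,\xist)$ has an unknotter $J$ with $\lk(J,K_i)=0$ for all $i$. The arcs $b_i$ can be chosen arbitrarily close to $K$.
\end{lem}

\begin{proof}
First consider each $K_i$ by itself. By~\cite{GY}, see also \cite[Lemma~5.3]{EKO}, there is an arc $e_2$ with endpoints on $K_i$, cutting it into arcs $e_0$ and $e_1$, such that $e_0\cup e_2$ and $e_1\cup e_2$ are unknots. Push $e_0\cup e_2$ off $K_i$ along a strip with edge $e_0$. We get an unknot $J_i$, and by twisting the strip we achieve $\lk(J_i,K_i)=0$. The band sum of $K_i$ and $J_i$ along the strip is the unknot $e_1\cup e_2$.

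Make this band thin. Choose a disk $\Delta_i$ bounded by $J_i$ that is transverse to $K_i$ and to the core of the band. Shrink $\Delta_i$ within itself towards a tree containing the intersection points and the foot of the band. This is an isotopy of $J_i$ relative to $K_i$ and the band. The union of $K_i$, the band and $\Delta_i$ now lies close to a graph. By general position, these $n$ unions can be made disjoint without moving $K$.

In their complement, join the $\Delta_i$ by $n-1$ further bands to form one disk $\Delta$, and let $J=\partial\Delta$. The part $\Delta\setminus\Delta_i$ misses $K_i$ and its band. Hence $J$ is isotopic to $J_i$ relative to these. So $\lk(J,K_i)=0$, and the band sum of $K_i$ and $J$ is an unknot.

Finally, isotope $J$ along the bands until each band is the band of a handle slide along a short Legendrian arc $b_i$. Replace the rest of $J$ by a Legendrian approximation.
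\end{proof}

\begin{thm}\label{thm:additive}
For every contact manifold $(M,\xi)$ and $*\in\{\emptyset,\Z,1/\Z,\pm1\}$,
\[\cs_{U,*}(M,\xi)\leq\cs_*(M,\xi)+2.\]
\end{thm}

\begin{proof}
Let $K$ be a minimal diagram with property $*$. Add an unknotter $J$ with coefficient $-1$, and a small meridian of $J$ with $\tb=-1$ and coefficient $+1$. These two surgeries cancel~\cite{DG09}. Now slide every $K_i$ over $J$.
\end{proof}

\section{Upper bounds on contact surgery numbers}

\subsection{Links in the \texorpdfstring{$3$}{3}-sphere}
Let $A\subset(S^3,\xist)$ be the Legendrian unknot with $\tb=-2$. Contact $(+1)$-surgery along $A$ gives a contact manifold $Y\cong(S^3,\xi_1)$~\cite{DGS04}. Let $A^*\subset Y$ be the dual knot. A link in $Y\setminus A^*$ can be viewed both in $Y$ and in $(S^3,\xist)$. The two views differ by a full twist, and we use this twist to unknot knots that have large Thurston--Bennequin invariant in $Y$.

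\begin{prop}\label{prop:model}
Let $K$ be a possibly empty oriented Legendrian link in $(S^3,\xi_\delta)$. Let $E^\circ$ be the complement of a closed tubular neighborhood of $K$ and of a disjoint closed ball. For every $C>0$ there is an oriented smooth knot $T\subset E^\circ$, with $\lk(T,K_i)=0$ for all $i$, that has the following properties.
\begin{enumerate}
\item If $|t|,|r|\leq C$ and $t+r$ is odd, then $T$ is isotopic in $E^\circ$ to a Legendrian knot with $\tb=t$ and $\rot=r$.
\item Let $\hat K\cup J\cup u$ be a loose link in $(S^3,\xi_1)$. Suppose that $\hat K\cup J$ is smoothly isotopic to $K\cup T$, and that $u$ is smoothly isotopic to $T$. Suppose also that $\hat K$ has the classical invariants of $K$, and that those of $J$ and $u$ are at most $C$ in absolute value. Then some contactomorphism $(S^3,\xi_1)\to Y$ maps this link into $Y\setminus A^*$ so that, viewed in $(S^3,\xist)$, the knot $u$ is an unknot and $J$ is an unknotter for $\hat K$.
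\end{enumerate}
\end{prop}

\begin{proof}
Choose a link $K'\subset Y\setminus A^*$ with the smooth type and the classical invariants of $K$, disjoint from an overtwisted disk $D$. We may assume that $D$ is transverse to $A^*$. By band sums with small standard meridians of $A^*$, away from $D$, we achieve $\lk(K_i',A^*)=0$. By Lemma~\ref{lem:unit} this does not change $K'$ as a link in $Y$. Linking numbers with $K_i'$ are now the same in $Y$ and in $(S^3,\xist)$.

Let $J_0$ be an unknotter for $K'\subset(S^3,\xist)$ as in Lemma~\ref{lem:unknotter}. We take it disjoint from $A$, with arcs $b_i$ that miss $A$ and $D$. Let $V$ be a thin solid torus around a small meridian of $A$. Pull a short arc $I$ of $J_0$ along a finger until it lies on $\partial V$, parallel to the core. For $\ell\geq2$ let $C_\ell\subset\partial V$ be a curve containing $I$ that runs $\ell$ times along $V$ and once around it. Put
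\[T_\ell=(J_0\cup C_\ell)\setminus\operatorname{int}I.\]
In $(S^3,\xist)$ the curve $C_\ell$ is an unknot in a small ball. So $T_\ell$ is isotopic to $J_0$ in $S^3\setminus K'$, relative to the arcs $b_i$. In particular $\lk(T_\ell,K_i')=0$. Since $A$ has smooth coefficient $-1$, in $Y$ the curve $C_\ell$ is the $(\ell,\ell+1)$-cable of the core of $V$. The set $J_0\cup V$ is a thickened graph. So we can slide it off $D$ by a smooth isotopy in $Y\setminus(A^*\cup K')$ that is constant near the $b_i$.

\emph{Claim. Fix any contact structure on the sphere $Y$ and a neighborhood of $J_0\cup V$. In this neighborhood $T_\ell$ has Legendrian realizations with $\tb=\ell^2+O(\ell)$ and $\rot=O(\ell)$.}

Isotope $V$ to a standard neighborhood of a Legendrian knot with invariants $t_0\leq0$ and $r_0$. In it, realize $C_\ell$ as the Legendrian closure of the positive braid $(\sigma_1\cdots\sigma_{\ell-1})^{\ell+1-\ell t_0}$, with $I$ a fixed piece of the top strand. Then $\rot(C_\ell)=\ell r_0$ and
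\[\tb(C_\ell)=\ell^2t_0+(\ell-1)(\ell+1-\ell t_0)=\ell^2+\ell t_0-1.\]
Replace $I$ by a Legendrian approximation of $J_0\setminus I$ that does not depend on $\ell$. This changes $\tb$ by $O(\ell)$ and $\rot$ by $O(1)$, and the claim follows.

Choose an orientation-preserving diffeomorphism $(Y,K')\to(S^3,K)$ that maps $J_0\cup V$ into $E^\circ$, and let $T$ be the image of $T_\ell$. Apply the claim to the pullback of $\xi_\delta$ and stabilize. For large $\ell$ this gives~(1).

For (2), apply the claim to the given contact structure on $Y$, keeping $J_0$ fixed near the $b_i$. Once $\ell$ is large in terms of $C$, we get realizations $J'$ and $u'$ of $T_\ell$ in $Y\setminus(A^*\cup K'\cup D)$ with the classical invariants of $J$ and $u$. Perturb $u'$ off $J'$. In $(S^3,\xist)$ the knot $J'$ is an unknotter for $K'$, and $u'$ is an unknot.

There is an orientation-preserving diffeomorphism $S^3\to Y$ taking $\hat K\cup J$ to $K'\cup J'$. It maps $u$ to a knot $v$ that is isotopic to $u'$ in $Y$. Modify $u'$ by Lemma~\ref{lem:finger}, with $R=K'\cup J'$ and $\Gamma=A^*$. It keeps its classical invariants and remains an unknot in $(S^3,\xist)$. The loose links $\hat K\cup J\cup u$ and $K'\cup J'\cup u'$ now have the same smooth type and the same classical invariants. Theorem~\ref{thm:loose} provides the contactomorphism.
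\end{proof}

\subsection{Overtwisted presentations}
In general a Legendrian arc cannot be pushed out of the solid torus of a rational contact surgery. Condition~(3) below makes this possible.

\begin{defi}
An \textbf{adapted presentation} of $(M,\xi)$ consists of a contact surgery diagram $K\subset(S^3,\xi_\delta)$ for a contact structure $\xi^\#$ on $M$, an exterior $E$ of $K$, and a ball $B\subset\operatorname{int}E$. We regard $E$ as a subset of both $(S^3,\xi_\delta)$ and $(M,\xi^\#)$, and require the following.
\begin{enumerate}
\item The ball $B$ contains an overtwisted disk of $\xi^\#$.
\item The structure $\xi^\#$ is obtained from $\xi$ by connected sums with $(S^3,\xi_0)$, performed in $B$ and in balls in $M\setminus E$.
\item Each surgery solid torus lies in a standard neighborhood of a Legendrian knot $K_i^*$, and these neighborhoods lie in $M\setminus E$.
\end{enumerate}
\end{defi}

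\begin{lem}\label{lem:adapted}
Let $M$ be Dehn surgery on an $n$-component link with coefficients $r_i\in\Q$. Then every $(M,\xi)$ has an adapted presentation with $n$ components and negative contact coefficients, which equal $-1$ whenever $r_i\in\Z$.

If $n\geq1$, the parity of $\delta$ can be changed by making the first contact coefficient positive. It then equals $+1$ if $r_1\in\Z$.
\end{lem}

\begin{proof}
Let $E$ be the link exterior. Define $\xi^\#$ by one connected sum with $(S^3,\xi_0)$ in a ball $B\subset E$, and one in each solid torus of $M\setminus E$. The core of the $i$-th solid torus then has Legendrian realizations $K_i^*$ in that solid torus with arbitrarily large contact framing.

A standard neighborhood of $K_i^*$ contains rotationally symmetric neighborhoods of a transverse core with any boundary slope below the contact framing, see~\cite{BE}. We measure slopes in the coordinates of the link in $S^3$. If the framing is large, we find concentric pre-Lagrangian tori whose slopes are, from the inside out,
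\[t_i=\lfloor r_i\rfloor+1,\qquad\infty,\qquad t_i'=\lceil r_i\rceil-1.\]
Perturb the torus of slope $t_i$ to be convex with two dividing curves. Replace the tight solid torus that it bounds by a standard neighborhood of a Legendrian knot $K_i$ with meridian $\infty$. We obtain $S^3$ with an overtwisted contact structure $\xi_\delta$. The manifold $(M,\xi^\#)$ is recovered by contact surgery with coefficients $r_i-t_i<0$.

Using $t_1'$ in place of $t_1$ gives the coefficient $r_1-t_1'>0$. In both cases the filling may be taken rotationally symmetric. Inside the torus of slope $t_1'$, the meridional slope $\infty$ occurs exactly once in the first case and never in the second. So the two contact structures on $S^3$ differ by a half Lutz twist along a transverse knot. Their $d_3$-invariants differ by its self-linking number~\cite{DGS05}, which is odd.
\end{proof}

\subsection{Arbitrary contact structures}

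\begin{prop}\label{prop:core}
Suppose that $(M,\xi)$ has an adapted presentation $K\subset(S^3,\xi_\delta)$ with $n$ components and $\delta$ even. Then $(M,\xi)$ is contact surgery on $n+3$ Legendrian unknots in $(S^3,\xist)$. The contact coefficients are those of $K$ together with $+1$, $-1$ and $-1$.
\end{prop}

\begin{proof}
Put $r=\delta-1$, which is odd. Let $T$ be given by Proposition~\ref{prop:model} for $E^\circ=\operatorname{int}E\setminus B$. The constant $C\geq|r|+2$ depends only on $\delta$ and is specified in Step~3. Note that $\xi$, $\xi^\#$ and $\xi_\delta$ agree on $E^\circ$.

\emph{Step 1: passing to an overtwisted manifold.}
Realize $T$ in $E^\circ$ with $(\tb,\rot)=(2,r)$ in $(S^3,\xi_\delta)$, and stabilize it once with each sign. The resulting knot $x$ has $(\tb,\rot)=(0,r)$. Let $M'$, $M''$ and $N$ be the results of contact $(+1)$-surgery along $x$ in $(M,\xi)$, $(M,\xi^\#)$ and $(S^3,\xi_\delta)$, respectively. Then $M''$ is contact surgery on $K\subset N$. Moreover, $(M,\xi)$ is Legendrian surgery on a push-off $\kappa\subset M'$ of $x$.

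\emph{Step 2: splitting the dual knot.}
Place the graph $u\cup\gamma\cup m$ of Lemma~\ref{lem:split} in a standard neighborhood of $\kappa$ in $E^\circ\setminus x$. By Lemmas~\ref{lem:split}(1) and~\ref{lem:tension}, the link $u\cup m$ is loose in $M'$. The contact structures of $M'$ and $M''$ are homotopic relative to this link, because $d_3(\xi_0)=0$. Theorem~\ref{thm:El} gives a contactomorphism $M'\to M''$ that is the identity near $u\cup m$.

Let $\gamma'$ be the image of $\gamma$. Perturb it off the knots $K_i^*$ and push it out of their standard neighborhoods. Then it misses the surgery solid tori of $K$, and so it lies in $N\setminus K$. Thus $(M,\xi)$ is obtained from $N$ by the given surgery on $K$ and Legendrian surgery on
\[\kappa'=u\#_{\gamma'}m.\]

\emph{Step 3: returning to the sphere.}
Choose a standard neighborhood $\nu$ of $m$ that misses $x\cup u\cup K$. Use $1$-jet coordinates in which $m$ is the zero section and $\gamma'$ leaves $m$ along the cotangent direction at $\theta=0$. Let $J^*$ be the $1$-jet of $\varepsilon\cos\theta$. It is Legendrian isotopic to $m$ in $\nu$. The $1$-jets of $s\cos\theta$, for $0\leq s\leq\varepsilon$, form an annulus from $m$ to $J^*$. This annulus induces on $J^*$ the contact framing plus one. For small $\varepsilon$ it meets $\gamma'$ only in the endpoint.

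Perform contact $(+1)$-surgery along $J^*$, and let $J$ be the dual knot. This turns $\nu$ into a standard neighborhood $\nu(J)$. The annulus closes up to a disk $\Delta\subset\nu(J)$ with boundary $m$. The disk meets $u\cup\gamma'$ only in the endpoint of $\gamma'$.

In $(S^3,\xi_\delta)$ the knots $x$ and $J^*$ are smoothly parallel with linking number $0$. Their classical invariants are $(0,r)$ and $(-2,r+2)$, so their smooth coefficients are $+1$ and $-1$. As in~\cite{DGS05}, the two surgeries together leave a tubular neighborhood of $x$ smoothly unchanged, and $J$ is a core of it. We have thus arrived at $S^3$ with a contact structure that is overtwisted in $B$. By Lemma~\ref{lem:formulas}(1),
\[d_3=\delta+\tfrac14\big(r^2-(r+2)^2-4\big)+2=\delta-r=1.\]
So $(M,\xi)$ is contact surgery on $K\cup J\cup\kappa'\subset(S^3,\xi_1)$, with coefficient $-1$ on $J$ and on $\kappa'$.

We check the hypotheses of Proposition~\ref{prop:model}(2) for the link $K\cup J\cup u\subset(S^3,\xi_1)$. It misses $B$, so it is loose. With suitable orientations, $K\cup J$ is smoothly isotopic to $K\cup T$. By Lemma~\ref{lem:split}(3), $u$ is isotopic to $J$. The $K_i$ have linking number $0$ with $x$ and $J^*$, so by Lemma~\ref{lem:formulas}(2) their classical invariants have not changed. The same lemma computes the invariants of $u$ and of $J$, the latter being a push-off of $J^*$. All curves involved form a fixed pattern around $x$. So these invariants depend only on $\tb(x)=0$ and $\rot(x)=r$, and not on $T$. We take $C$ to bound them.

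\emph{Step 4: unknotting.}
Use Proposition~\ref{prop:model}(2) to identify $(S^3,\xi_1)$ with $Y$. Shrink $\nu(J)$ by a contact isotopy that fixes $K\cup J\cup u$, until it misses $A^*$. Then perturb $\gamma'$ off $A^*$. Now $K$, $J$, $u$, $\gamma'$ and $\Delta$ all lie in $(S^3\setminus A,\xist)$. Hence $(M,\xi)$ is contact surgery on
\[A\cup J\cup\kappa'\cup K\subset(S^3,\xist).\]
The knots $A$ and $J$ are unknots. The disk $\Delta$ shows that $\kappa'=u\#_{\gamma'}m$ is smoothly isotopic to $u$ in $S^3$, whatever the arc $\gamma'$ is. So $\kappa'$ is an unknot too. Finally $J$ is an unknotter for $K$ and has coefficient $-1$. Handle slides over $J$ turn all the $K_i$ into unknots.
\end{proof}

\begin{thm}\label{thm:main}
Every contact manifold $(M,\xi)$ satisfies
\begin{align*}
\cs_{U,\pm1}(M,\xi)&\leq\su_\Z(M)+3, & \cs_{L,\pm1}(M,\xi)&\leq\su_\Z(M)+3,\\
\cs_{U,L,\pm1}(M,\xi)&\leq\su_\Z(M)+4, & \cs_{U}(M,\xi)&\leq\su(M)+3.
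\end{align*}
\end{thm}

\begin{proof}
Start from a minimal smooth diagram of $M$, with $n$ components. We take it integral for the first three inequalities and rational for the last. Lemma~\ref{lem:adapted} gives an adapted presentation $K\subset(S^3,\xi_\delta)$ with negative coefficients. If $\delta$ is even, Proposition~\ref{prop:core} proves all the claims. So let $\delta$ be odd.

\emph{The bounds on $\cs_{U,\pm1}$ and $\cs_U$.}
If $n\geq1$, change the parity of $\delta$ by Lemma~\ref{lem:adapted} and apply Proposition~\ref{prop:core}. If $n=0$, then either $\xi=\xist$, and there is nothing to prove, or $\xi=\xi_\delta$. In the latter case let $T$ be given by Proposition~\ref{prop:model} for the empty link and $C=|\delta|+2$. Realize two parallel copies of $T$ with linking number $0$ as a loose link $J\cup u\subset(S^3,\xi_1)$, with classical invariants $(2,\delta)$ and $(-2,\delta-2)$. Contact $(-1)$-surgery on $J$ and $(+1)$-surgery on $u$ give an overtwisted $S^3$ with
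\[d_3=1+\tfrac14\big(\delta^2-(\delta-2)^2-4\big)+1=\delta.\]
By Proposition~\ref{prop:model}(2) we may assume that $A\cup J\cup u$ consists of three unknots in $(S^3,\xist)$.

\emph{The bound on $\cs_{U,L,\pm1}$.}
Perform contact $(+1)$-surgery along an unknot with $\tb=-2$ in a Darboux ball in $E\setminus B$. Add the dual knot to $K$, with coefficient $-1$. This gives an adapted presentation in $(S^3,\xi_{\delta+1})$ with $n+1$ components, all with coefficient $-1$. Now apply Proposition~\ref{prop:core}.

\emph{The bound on $\cs_{L,\pm1}$.}
The manifold $(M,\xi)$ is Legendrian surgery on a knot in $(M,\xi\#\xi_1)$. By Theorem~\ref{thm:El}, the latter is contactomorphic to $(M,\xi^\#\#\xi_1)$, which is Legendrian surgery on $K\subset(S^3,\xi_{\delta+1})$. Since $\delta+1$ is even, $\cs_{L,\pm1}(S^3,\xi_{\delta+1})=2$ by \cite[Theorem~7.6]{EKO}. By general position these surgeries combine into one diagram with $n+3$ components.
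\end{proof}

\section{Computations of contact surgery numbers}

The lower bound for unknots comes from the embedded spheres that they produce in the trace of the surgery.

\begin{lem}\label{lem:sphere}
Let $Z$ be a closed, simply connected, smooth $4$-manifold with $b^+=b^-=1$, and let $c\in H^2(Z;\Z)$ be characteristic. Suppose that $Z$ contains a smoothly embedded sphere $S$ with $S\cdot S=-p<0$ and $|c(S)|\leq p$. Then $c^2\geq0$.
\end{lem}

\begin{proof}
Let $P$ be a tubular neighborhood of $S$, let $W$ be its complement, and put $\rho=c(S)$. Then $c^2=(c|_W)^2-\rho^2/p$. Since $|\rho|\leq p$, the correction term of the lens space $\partial P$ in the induced $spin^c$ structure satisfies $4d=1-\rho^2/p$ \cite[Proposition~4.8]{OS}. The manifold $-W$ is negative definite with $b_2=1$ and boundary $\partial P$. The inequality $c_1^2+b_2\leq4d$ of \cite[Theorem~9.6]{OS} therefore reads
\[-(c|_W)^2+1\leq1-\rho^2/p.\qedhere\]
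\end{proof}

\begin{thm}\label{thm:sharp}
For every $n\geq0$ there is a set $\mathcal E_n\subset\Z$ of density zero such that for all $k\notin\mathcal E_n$
\begin{align*}
\cs_{U,\pm1}(M_n,\xist\#\xi_k)&=n+3\quad\text{if }k<0,\\
\cs_{L,\pm1}(M_n,\xist\#\xi_k)&=n+3\quad\text{if }k\not\equiv n\pmod 2.
\end{align*}
\end{thm}

\begin{proof}
Let $\mathcal E_n$ be the set of $k$ for which $|4k|$ is within distance $4n+18$ of a sum of two squares. By Landau's theorem~\cite{La}, the sums of two squares have density zero, and hence so does $\mathcal E_n$. Let $k\notin\mathcal E_n$. In particular $|k|>n+1$.

The upper bounds follow from Theorem~\ref{thm:main}. For the lower bounds, consider a contact $(\pm1)$-surgery diagram of $(M_n,\xist\#\xi_k)$ with $n+b$ components, where $0\leq b\leq2$. Let $q$ be the number of coefficients $+1$. Close up the trace of the surgery with $n$ three-handles and a four-handle. We get a simply connected closed manifold $Z$ with $b_2(Z)=b$.

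The rotation numbers define a characteristic class on the trace. It vanishes on $H_2(M_n)$, because the Euler class of $\xist\#\xi_k$ is zero. So it comes from a characteristic class $c$ on $Z$. Since $d_3(\xist\#\xi_k)=k+n/2$, Lemma~\ref{lem:formulas}(1) gives
\begin{equation}\label{eq:d3}
4k=c^2-3\sigma(Z)-2b+4(q-n).
\end{equation}
In particular $|4k-c^2|\leq4n+18$. If $b=0$ or $Z$ is definite, then its intersection form is diagonal and $|c^2|$ is a sum of two squares. This contradicts $k\notin\mathcal E_n$. Hence $b^+(Z)=b^-(Z)=1$, and~\eqref{eq:d3} becomes
\begin{equation}\label{eq:indef}
k=\tfrac14c^2+q-n-1.
\end{equation}

Suppose that all components are unknots. Each gives an embedded sphere $S\subset Z$ with $S\cdot S=\tb\pm1\leq0$. By the Bennequin inequality,
\[|c(S)|=|\rot|\leq-\tb-1\leq|S\cdot S|.\]
If all these spheres have square zero, then $c=0$. Otherwise Lemma~\ref{lem:sphere} applies. In both cases $c^2\geq0$, and~\eqref{eq:indef} gives $k\geq-n-1$. As $|k|>n+1$, the integer $k$ is positive. This proves the first formula.

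Suppose instead that the diagram has property $L$. Then $q=1$, since for $q=0$ the result would be Stein fillable. As $c$ is characteristic and $\sigma(Z)=0$, we have $c^2\equiv0\pmod8$. So~\eqref{eq:indef} gives $k\equiv n\pmod2$. This proves the second formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au97} D.~Auckly, \emph{Surgery numbers of $3$-manifolds: a hyperbolic example}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.1 (1997), 21--34.

\bibitem{Av13} R.~Avdek, \emph{Contact surgery and supporting open books}, Algebr. Geom. Topol. 13 (2013), 1613--1660.

\bibitem{BO} K.~Baker and S.~Onaran, \emph{Nonlooseness of nonloose knots}, Algebr. Geom. Topol. 15 (2015), 1031--1066.

\bibitem{BE} J.~Baldwin and J.~Etnyre, \emph{Admissible transverse surgery does not preserve tightness}, Math. Ann. 357 (2013), 441--468.

\bibitem{BEM} M.~S.~Borman, Y.~Eliashberg and E.~Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

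\bibitem{Ch} R.~Chatterjee, \emph{Links in overtwisted contact manifolds}, Expo. Math. 40 (2022); arXiv:2011.12217.

\bibitem{CK} R.~Chatterjee and M.~Kegel, \emph{Contact surgery numbers of $\Sigma(2,3,11)$ and $L(4m+3,4)$}, arXiv:2404.18177.

\bibitem{Co} J.~Conway, \emph{Transverse surgery on knots in contact $3$-manifolds}, Trans. Amer. Math. Soc. 372 (2019), 1671--1707.

\bibitem{DY} P.~Deep and M.~Yadav, \emph{Contact surgery numbers of the $3$-torus}, arXiv:2607.25772.

\bibitem{DR} G.~Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016), 811--901.

\bibitem{DG04} F.~Ding and H.~Geiges, \emph{A Legendrian surgery presentation of contact $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004), 583--598.

\bibitem{DG09} F.~Ding and H.~Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. 2 (2009), 105--122.

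\bibitem{DGS04} F.~Ding, H.~Geiges and A.~Stipsicz, \emph{Surgery diagrams for contact $3$-manifolds}, Turkish J. Math. 28 (2004), 41--74.

\bibitem{DGS05} F.~Ding, H.~Geiges and A.~Stipsicz, \emph{Lutz twist and contact surgery}, Asian J. Math. 9 (2005), 57--64.

\bibitem{El89} Y.~Eliashberg, \emph{Classification of overtwisted contact structures on $3$-manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{Et13} J.~Etnyre, \emph{On knots in overtwisted contact structures}, Quantum Topol. 4 (2013), 229--264.

\bibitem{EH} J.~Etnyre and K.~Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. 179 (2003), 59--74.

\bibitem{EKO} J.~Etnyre, M.~Kegel and S.~Onaran, \emph{Contact surgery numbers}, J. Symplectic Geom. 21 (2023); arXiv:2201.00157.

\bibitem{GY} Y.~Guo and L.~Yu, \emph{Surgery on links with unknotted components and three-manifolds}, J. Knot Theory Ramifications 19 (2010); arXiv:0801.3309.

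\bibitem{Ho} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{KNY} M.~Kegel, I.~Nonino and M.~Yadav, \emph{Contact surgery distance}, arXiv:2512.14904.

\bibitem{KY} M.~Kegel and M.~Yadav, \emph{Contact surgery numbers of projective spaces}, arXiv:2504.05032.

\bibitem{La} E.~Landau, \emph{\"Uber die Einteilung der positiven ganzen Zahlen in vier Klassen nach der Mindestzahl der zu ihrer additiven Zusammensetzung erforderlichen Quadrate}, Arch. Math. Phys. 13 (1908), 305--312.

\bibitem{LOSS} P.~Lisca, P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds}, J. Eur. Math. Soc. 11 (2009), 1307--1363.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

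\end{thebibliography}

\end{document}
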